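\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tta}{\tilde\tau}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Fundamental solutions with super-quadratic potentials]
{Nowhere Integrability of Fundamental Solutions of Schr\"odinger Equations
with Non-radial Super-quadratic Potentials}
\author{Claude}
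\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Yajima's conjecture on the non-smoothness of the fundamental
solution of the Schr\"odinger equation, in every dimension $n\ge2$, for
super-quadratic potentials whose principal part is a generic even convex
homogeneous function. For these potentials the fundamental solution at any
fixed non-zero time is not even integrable on any non-empty open set.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the singularities of the fundamental solution of
the Schr\"odinger equation
\begin{equation}\label{SE}
\begin{cases}
i\partial_tu(t,x)=-\frac12\Delta u(t,x)+V(x)u(t,x), &(t,x)\in\R\times\R^n,\\
u(0,x)=u_0(x), &x\in\R^n,
\end{cases}
\end{equation}
when the real potential $V$ grows faster than $|x|^2$. For all potentials
considered below, $H=-\frac12\Delta+V$ is essentially self-adjoint on
$C_0^\infty(\R^n)$. The fundamental solution $E(t,x,y)$ is the distribution
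kernel of $e^{-itH}$.

We work with the following potentials. For a real number $m>2$, let
$\mathcal H_m$ be the set of functions $V_0\in C^\infty(\R^n\setminus\{0\})$
which are positive, even and homogeneous of degree $m$. We put $V_0(0)=0$ and
give $\mathcal H_m$ the topology of $C^\infty(\mathbb S^{n-1})$. We say that
$V\in C^\infty(\R^n)$ has the \emph{principal part} $V_0\in\mathcal H_m$ if
\begin{equation}\label{assumption}
|\partial^\beta(V-V_0)(x)|\le C_\beta|x|^{m-1-|\beta|},\qquad |x|\ge1,
\end{equation}
for every multi-index $\beta$. Every real polynomial of degree $m>2$ whose
top-degree part is positive away from the origin is of this kind.

It is known that quadratic growth of $V$ is a borderline for the regularity of
$E$.

\begin{theoremA}
(Fujiwara \cite{Fujiwara}, Yajima \cite{Yajima})
Let $V$ be smooth, and let $\partial^\beta V$ be bounded for all $|\beta|\ge2$.
Then $E(t,\cdot,\cdot)$ is smooth for small $t\ne0$. If in addition the second
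derivatives of $V$ tend to zero at infinity, then it is smooth for all $t\ne0$.
\end{theoremA}

\begin{theoremB}
(Yajima \cite{Yajima})
Let $n=1$ and $V\in C^3(\R)$. Suppose that, for some $c>1$ and all large $|x|$,
\[
V''>0,\qquad xV'\ge2cV>0,\qquad V^{(j)}=O(|x|^{-1})V^{(j-1)}\quad(j=1,2,3).
\]
Then $E$ is nowhere $C^1$ as a function of $(t,x,y)$.
\end{theoremB}

Yajima conjectured that the conclusion of Theorem B also holds for
super-quadratic potentials in higher dimensions (see \cite[Section 1]{KNT}).
Kapitanski-Rodnianski \cite{KR} likewise conjectured nowhere smoothness, and
Taira \cite{Taira} records the problem as open. The best result known to us is
the following one.

\begin{theoremC}
(Kato-Nakahashi-Tadano \cite{KNT})
Let $n\ge3$, and let $V\in C^3(\R^n)$ be radial, with a profile satisfying the
conditions of Theorem B. Then for all $t_0\in\R$ and $r_1,r_2>0$ there are
$x_0,y_0$ with $|x_0|=r_1$ and $|y_0|=r_2$ such that $E$ is not $C^1$ near
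$(t_0,x_0,y_0)$.
\end{theoremC}

Theorems B and C rest on the growth of the gaps between the eigenvalues of an
ordinary differential operator. This is not available when the variables do
not separate. We replace it by a condition on one classical orbit.

Let $\gamma$ be a non-constant periodic orbit of the Hamiltonian
$p_0(X,\Xi)=\frac12|\Xi|^2+V_0(X)$, and consider its Poincar\'e map in the
energy surface. We call $\gamma$ \emph{admissible} if the following conditions
hold.
\begin{enumerate}
\item[(a)] $\gamma$ meets $\{X=0\}$.
\item[(b)] The linearized Poincar\'e map has the eigenvalues
$e^{\pm i\alpha_1},\dots,e^{\pm i\alpha_{n-1}}$ with $\alpha\in\R^{n-1}$, and
$l\cdot\alpha\notin2\pi\Z$ for all $l\in\Z^{n-1}$ with
$0<\sum|l_j|\le\max\{m,2n\}$.
\item[(c)] If $m\ge6$, the twist matrix of the Poincar\'e map (see Section
\ref{BNF}) is invertible.
\end{enumerate}
We prove two theorems.

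\begin{theorem}\label{main}
Let $n\ge2$ and $m>2$. Suppose that $V$ has a principal part
$V_0\in\mathcal H_m$ with an admissible orbit. Then, for every $t\ne0$, there
is no non-empty open subset of $\R^{2n}$ on which $E(t,\cdot,\cdot)$ is an
integrable function. Moreover, $E$ is not an integrable function on any
non-empty open subset of $\R^{1+2n}$. In particular, $E$ is nowhere $C^1$.
\end{theorem}

For convex principal parts the hypothesis is generically true.

\begin{theorem}\label{generic}
Let $n\ge2$ and $m>2$, and let $\mathcal C_m$ be the set of convex functions in
$\mathcal H_m$. The functions with an admissible orbit form an open and dense
subset of $\mathcal C_m$. If $m$ is an even integer, the same holds within the
set of polynomials in $\mathcal C_m$.
\end{theorem}

Thus Yajima's conjecture holds, in a stronger form, for every polynomial of
degree greater than two whose top-degree part is a generic convex form. There
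is no condition on the terms of lower degree. For example, it holds for
\[
V(x)=x_1^4+x_2^4+c\,x_1^2x_2^2+(\text{any real polynomial of degree}\le3)
\]
for all but finitely many $c\in[0,6]$ (Remark \ref{examples}).

\begin{remark}
We do not settle the conjecture for all super-quadratic potentials, since our
method says nothing when there is no admissible orbit. In particular, a radial
$V_0$ has none, so Theorem \ref{main} does not contain Theorem C. On the other
hand, Theorem \ref{main} needs no convexity. It applies to a subset of
$\mathcal H_m$ which is dense in the $C^1$ topology (Remark \ref{examples}).
\end{remark}

We outline the proof. A particle of energy $r^{-m}$, with $r$ small, oscillates
about $r^{1-m/2}$ times in unit time. This is much longer than the logarithmic
time covered by general semiclassical propagation theorems. Near an admissible
orbit, however, we can construct approximate action-angle variables whose Weyl
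quantizations follow the classical motion for the whole time. We then tune the
energy and the torus so that a wave packet starting near a given point $y$ is
back near a given point $x$ exactly at time $t$. The only spreading that
remains is in the direction of motion, and it is that of a free particle on the
line during the time $(1-2/m)t$.

The use of elliptic orbits and normal forms to produce long-lived quantum
states is classical; see Ralston \cite{Ralston} and Colin de Verdi\`ere
\cite{CdV}. Taira \cite{Taira} used such states to find a manifold, Euclidean
outside a compact set, whose fundamental solution is singular somewhere. Here
we have to find a singularity near every point. We must also deal with the fact
that $V_0$ need not be smooth at the origin, through which the orbit passes.

Section 2 fixes the notation and collects the facts on Weyl operators and
normal forms that we use. Section 3 contains the classical mechanics. Theorems
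\ref{main} and \ref{generic} are proved in Sections 4 and 5. The estimates for
the derivatives of the classical flow are left to the Appendix.

\section{Preliminaries}

\subsection{Notations}
We put $d=n-1$ and $\T=\R/2\pi\Z$. We write $x=(x_1,x')\in\R\times\R^d$,
$e_1=(1,0,\dots,0)$ and $D=-i\partial/\partial x_1$. The inner product
$(\cdot,\cdot)$ of $L^2(\R^n)$ is linear in the first entry. We use a small
parameter $r>0$ and the numbers
\[
\ep=r^{(m-2)/2},\qquad \mu=1-\frac2m,\qquad k=\max\{j\in\Z: j<m\}.
\]
Note that $k\ge2$, that $r^{k-1}\le\ep^2$, and that $r$ is a fixed positive
power of $\ep$. The symbols $O$ and $o$ refer to $r\to0$. For elements of $L^2$
and for operators they refer to the norm, and $O(\ep^\infty)$ means $O(\ep^M)$
for all $M$.

For a family $f$ of smooth functions of $(x,\eta)\in\R^{2n}$, we write
$f=O_*(\delta)$ if $f$ and each of its derivatives are uniformly $O(\delta)$.
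We define $o_*(\delta)$ in the same way. In Section 3 these symbols are also
used for functions of a time $s$, an energy $\lambda$, and a variable $w$ or
$I$ in a bounded set. The derivatives are then taken with respect to $s/r$,
$\lambda/r$, and $w$ or $I$. By interpolation between derivatives, a family
which is $O_*(\delta)$ and uniformly $o(\delta)$ is $o_*(\delta)$ on any
slightly smaller domain.

\subsection{Weyl Operators}
We put
\[
\Op(a)u(x)=(2\pi\ep)^{-n}\iint e^{i(x-y)\cdot\eta/\ep}
a\Big(\frac{x+y}2,\eta\Big)u(y)\,dy\,d\eta .
\]
We use the following standard facts (see \cite[Chapters 3 and 4]{Zworski}). We
have $\Op(a)^*=\Op(\bar a)$, and $\|\Op(a)\|$ is bounded by a constant times
the supremum of finitely many derivatives of $a$. If $a,b=O_*(1)$, then
\begin{equation}\label{product}
\Op(a)\Op(b)=\Op(ab)+\sum_{1\le j<M}\ep^j\Op(c_j(a,b))+O(\ep^M),
\end{equation}
where $c_j(a,b)$ is a fixed bilinear expression in the derivatives of order $j$
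of $a$ and of $b$. Since $M$ is arbitrary, the expansion can also be used for
symbols which are $O_*(r^{-N})$ for some $N$.

Let $g\in C_0^\infty(\R^n)$. Let $S$ be a family of real functions whose
derivatives of each order $\ge2$ are uniformly bounded near $\supp g$. For
$a=O_*(1)$ and $v(x)=(\nabla_\eta a)(x,\nabla S(x))$, stationary phase gives
\begin{equation}\label{WKB}
\Op(a)(e^{iS/\ep}g)=e^{iS/\ep}\Big(a(x,\nabla S)g
-i\ep\big(v\cdot\nabla g+\tfrac12(\operatorname{div}v)g\big)\Big)+O(\ep^2).
\end{equation}
The left side is $O(\ep^\infty)$ if $a$ vanishes within a fixed distance of the
set $\{(x,\nabla S(x)):x\in\supp g\}$.

The operator $\ep^2H$ has the symbol
\[
q(x,\eta)=\tfrac12|\eta|^2+\ep^2V(x).
\]
We write $\{q,a\}=\nabla_\eta q\cdot\nabla_xa-\nabla_xq\cdot\nabla_\eta a$. If
$a=O_*(1)$ is supported in $|x|+|\eta|\le C/r$, then
\begin{equation}\label{commutator}
\begin{split}
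i\ep[H,\Op(a)]={}&\Op(\{q,a\})\\
&+\sum_{3\le|\beta|\le M}c_\beta\ep^{|\beta|-1}
\Op(\partial_x^\beta q\,\partial_\eta^\beta a)+O(\ep^{M})
\end{split}
\end{equation}
with constants $c_\beta$. Indeed, the commutator with the kinetic energy is
given exactly by the Poisson bracket. We split $V$ into a part supported in
$|x|\le3C/r$, which is $O_*(r^{-m})$, and a part supported in $|x|\ge2C/r$. To
the first part we apply \eqref{product}. The kernel of $\Op(a)$ is supported in
$|x+y|\le2C/r$ and is $O((r\ep)^{-n}(1+|x-y|/\ep)^{-N})$ for all $N$. On its
support, $|x|\ge2C/r$ implies $|x-y|\ge|x|$, and similarly for $y$. So the
second part contributes $O(\ep^\infty)$. We also note that, by
\eqref{assumption},
\begin{equation}\label{third}
\partial_x^\beta q=O_*(r^{\min\{1,m-2\}})=o_*(1)
\quad\text{for }|\beta|\ge3,\ |x|\le C/r .
\end{equation}

\subsection{Birkhoff Normal Form}\label{BNF}
We regard $\Re w$ and $\Im w$ as canonical coordinates on $\C^d$, and write
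\[
I=(|w_1|^2,\dots,|w_d|^2),\qquad
e^{i\alpha}w=(e^{i\alpha_1}w_1,\dots,e^{i\alpha_d}w_d).
\]
Let $F$ be a $C^k$ symplectic map near $0$, with $F(0)=0$ and linear part
$w\mapsto e^{i\alpha}w$. Suppose that $l\cdot\alpha\notin2\pi\Z$ for
$0<\sum|l_j|\le k$. Birkhoff's theorem (\cite[Appendix 7]{Arnold},
\cite[Section 3.3]{Klingenberg}) gives a symplectic map $K^\flat$, composed of
time-one maps of homogeneous polynomial Hamiltonians of degrees $3,\dots,k$,
such that
\begin{equation}\label{birkhoff}
(K^\flat)^{-1}FK^\flat(w)=e^{i\alpha^\flat(I)}w+O(|w|^k).
\end{equation}
Here $\alpha^\flat(I)=\alpha+BI+\cdots$ is a real polynomial of degree at most
$k/2-1$. For $k\ge4$, the matrix $B$ is the \emph{twist matrix}.

If $T$ is a real $C^k$ function near $0$, there are real polynomials
$\tau^\flat$ and $\sigma^\flat$, with $\sigma^\flat(0)=0$, such that
\begin{equation}\label{cocycle}
T(K^\flat(w))=\tau^\flat(I)+\sigma^\flat(e^{i\alpha^\flat(I)}w)
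-\sigma^\flat(w)+O(|w|^k).
\end{equation}
This equation is solved degree by degree. The monomials $w^\beta\bar w^{\beta}$
go into $\tau^\flat$. The monomials $w^\beta\bar w^{\beta'}$ with
$\beta\ne\beta'$ are divided by $e^{i(\beta-\beta')\cdot\alpha}-1\ne0$ and go
into $\sigma^\flat$. The map $K^\flat$ is also obtained by finitely many such
divisions. Hence all the coefficients are smooth functions of the Taylor
coefficients of $F$ and $T$ of order at most $k-1$.

\section{Key Lemmas}
In this section and the next, $V$ satisfies the assumptions of Theorem
\ref{main}. We put
\[
V_r(X)=r^mV(X/r),\qquad p_r(X,\Xi)=\tfrac12|\Xi|^2+V_r(X),
\]
and denote the Hamilton flow of $p_r$ by $\varphi_s^r$, also for $r=0$. Since
$q(x,\eta)=r^{-2}p_r(rx,r\eta)$, the change of variables $(x,\eta)=(X,\Xi)/r$
turns $\varphi^r_s$ into the flow of $q$.

The dilation $(X,\Xi)\mapsto(cX,c^{m/2}\Xi)$ maps orbits of $p_0$ to orbits of
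$p_0$ and multiplies periods by $c^{1-m/2}$. After a dilation and a rotation,
we may assume that the admissible orbit satisfies $\gamma(0)=(0,e_1)$. Let
$\tau$ be its minimal period, and put $\omega=2\pi/\tau$. On the section
$\{X_1=0\}$ near $\gamma(0)$ we use the coordinates $\lambda=p_r$ and
$z=(X',\Xi')$. Let $T_r(\lambda,z)$ be the return time close to $\tau$, and let
$z\mapsto\Phi_r(\lambda,z)$ be the return map.

\begin{lemma}\label{flow}
Regard $\varphi^r$ as a function of $s\in[-2\tau,2\tau]$ and of an initial
point near $\gamma$. Then
\begin{equation}\label{class}
|\partial^\beta\varphi^r|\le C_\beta\,r^{-\max\{|\beta|-k,\,0\}}
\end{equation}
for all $\beta$. Moreover, $\varphi^r-\varphi^0=O(r)$, and
$\varphi^r\to\varphi^0$ in $C^k$. The same statements hold for $\Phi_r$ and
$T_r$ near $(\lambda,z)=(\frac12,0)$.
\end{lemma}

The proof is given in the Appendix. We next record three facts about the case
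$r=0$. Put $A=D_z\Phi_0(\frac12,0)$. First, the dilations show that
\begin{equation}\label{homog}
\Phi_0(\lambda,0)=0,\qquad T_0(\lambda,0)=\tau(2\lambda)^{-\mu/2},
\end{equation}
and that the eigenvalues of $D_z\Phi_0(\lambda,0)$ do not depend on $\lambda$.

Second,
\begin{equation}\label{dT}
\nabla_zT_0(\tfrac12,0)=0 .
\end{equation}
In fact, the differential of $\varphi^0_\tau$ at $\gamma(0)$ sends a vector $v$
of the $z$-space to $Av-(\nabla_zT_0\cdot v)\partial_{X_1}$. By \eqref{homog},
it sends $\partial_{\Xi_1}$ to
$\partial_{\Xi_1}-(\partial_\lambda T_0)\partial_{X_1}$. It preserves the
symplectic product of $v$ and $\partial_{\Xi_1}$, which is zero, and this gives
\eqref{dT}.

Third, after changing the signs of some $\alpha_j$, there is an invertible real
matrix $\Gamma$ such that
\begin{equation}\label{L0}
L_0w=\big(\Gamma\Re w,\ (\Gamma^{T})^{-1}\Im w\big)
\quad\text{satisfies}\quad L_0^{-1}AL_0w=e^{i\alpha}w .
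\end{equation}
To see this, put $R(X',\Xi')=(-X',\Xi')$. Since $V_0$ is even, the map
$(X,\Xi)\mapsto(-X,\Xi)$ reverses the flow. Hence $R\Phi_0R=\Phi_0^{-1}$ and
$RAR=A^{-1}$. The planes $\ker(A+A^{-1}-2\cos\alpha_j)$ are symplectic,
mutually symplectically orthogonal, and invariant under $R$. As $R$ is an
anti-symplectic involution, each plane has a symplectic basis consisting of a
vector in $\{\Xi'=0\}$ and a vector in $\{X'=0\}$. In this basis the two
diagonal entries of $A$ are equal, because $RAR=A^{-1}$. Multiplying the basis
vectors by reciprocal constants, we make $A$ a rotation. This proves
\eqref{L0}.

The next lemma puts the return map into normal form at distance $O(r)$ from
$\gamma$.

\begin{lemma}\label{normal}
Let $|\lambda-\frac12|\le(\ep+r)^{1/2}$, let $w$ lie in any fixed ball of
$\C^d$, and let $r$ be small. There are coordinates
$z=z_r(\lambda)+rK(\lambda,w)$, with $K(\lambda,\cdot)$ symplectic, in which
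the return map $w\mapsto w^+$ and the return time are
\begin{align}
w^+&=e^{i\ta(\lambda,I)}w+O_*(\ep^2),\label{nf1}\\
T_r&=\tta(\lambda,I)+\sigma(\lambda,w^+)-\sigma(\lambda,w)+O_*(r\ep^2).
\label{nf2}
\end{align}
With $\alpha_r(\lambda)=\ta(\lambda,0)$ and $\tau_r(\lambda)=\tta(\lambda,0)$,
we have
\begin{gather*}
z_r=O_*(r),\quad z_r'=o_*(1),\quad K=L_0w+o_*(1),\quad\sigma=o_*(r),\\
\ta=\alpha_r+O_*(r^2),\quad\alpha_r=\alpha+o(1),\quad\alpha_r'=o_*(1),\\
\tta=\tau_r+O_*(r^2),\quad\tau_r=\tau(2\lambda)^{-\mu/2}+O(r),\quad
\tau_r'=-\mu\tau+o_*(1),
\end{gather*}
where primes denote $d/d\lambda$. If $m\ge6$, then
$\ta=\alpha_r+r^2(BI+o(1))$, where $B$ is the twist matrix of $\gamma$.
\end{lemma}

\begin{proof}
The number $1$ is not an eigenvalue of $A$. By Lemma \ref{flow}, \eqref{homog}
and Lemma \ref{algebra}, the map $\Phi_r(\lambda,\cdot)$ has a unique fixed
point $z_r(\lambda)$ near $0$. It is $O(r)$, satisfies the bounds
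\eqref{class}, and tends to $0$ in $C^k$. The symplectic matrix
$D_z\Phi_r(\lambda,z_r(\lambda))$ is close to $A$, whose eigenvalues are
simple. Hence a linear symplectic map $L_r(\lambda)$ close to $L_0$ conjugates
it to a rotation by angles $\alpha_r(\lambda)$. Both $L_r$ and $\alpha_r$ can
be taken to be smooth functions of this matrix. Put
$\tau_r(\lambda)=T_r(\lambda,z_r(\lambda))$. Since $k\ge2$, the functions
$z_r'$, $\alpha_r'$ and $\tau_r'$ are $O_*(1)$. Their limits are given by the
$C^2$ convergence in Lemma \ref{flow} and the first fact above. This proves the
assertions on $z_r$, $\alpha_r$ and $\tau_r$.

By \eqref{class}, the derivatives of $\Phi_r$ and $T_r$ of order at most $k$
are $O_*(1)$ at points $z=z_r(\lambda)+O_*(r)$. At such points we can therefore
replace $\Phi_r$ and $T_r$ by their Taylor polynomials of degree $k-1$ at
$z_r(\lambda)$, with errors $O_*(r^k)$. We apply \eqref{birkhoff} and
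\eqref{cocycle} in the variable $L_r^{-1}(z-z_r)$, and put
\[
K=r^{-1}L_rK^\flat(rw),\quad\ta=\alpha^\flat(r^2I),\quad
\tta=\tau^\flat(r^2I),\quad\sigma=\sigma^\flat(rw).
\]
For the Taylor polynomials, the remainders in \eqref{birkhoff} and
\eqref{cocycle} are smooth functions of $w$ and of the coefficients, and the
coefficients are $O_*(1)$. So these remainders become $O_*(r^k)$ when $w$ is
replaced by $rw$. Since $r^{k-1}\le\ep^2$, we obtain \eqref{nf1} and
\eqref{nf2}.

The estimates of $K$, $\ta$ and $\tta$ follow from their definitions. The
linear part of $\sigma^\flat$ tends to zero by \eqref{dT}, so $\sigma=o_*(r)$.
If $m\ge6$, the third-order Taylor polynomials converge, and so do the twist
matrices.
\end{proof}

We now choose an energy and a torus on which the motion joins two given regions
in a given time.

\begin{lemma}\label{connect}
Let $t>0$, and let $\Omega_0,\Omega_1\subset\R^d$ be non-empty open sets. There
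is a sequence $r\to0$ with the following property. There are integers $\nu$,
energies $\lambda_*=\frac12+O(\ep+r)$ and vectors $I_*$, all depending on $r$,
and fixed points $w^0,w^1\in\C^d$ and
$z_\infty=(x_\infty',\eta_\infty')\in\R^{2d}$, such that
\begin{enumerate}
\item[(i)] $\nu\,\tta(\lambda_*,I_*)=t/\ep$;
\item[(ii)] $I_*\to(|w_1^0|^2,\dots,|w_d^0|^2)$ and
$e^{i\nu\ta(\lambda_*,I_*)}w^0\to w^1$;
\item[(iii)] $z_r(\lambda_*)/r\to z_\infty$;
\item[(iv)] for $\ell=0,1$, the point $x^\ell=x_\infty'+\Gamma\Re w^\ell$ lies
in $\Omega_\ell$, and $\Im w^\ell_j\ne0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_0$ be the integer part of $t/(\ep\tau)$, and let $\nu=\nu_0+l$ with
$0\le l\le d$. Then $t/(\ep\nu)=\tau+O(\ep)$. We also have
$\partial_\lambda\tta=-\mu\tau+o(1)$. So for $I$ in a bounded set the equation
$\nu\tta(\lambda,I)=t/\ep$ has a unique solution
$\lambda(\nu,I)=\frac12+O(\ep+r)$. It is continuous in $I$, and
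\begin{equation}\label{lambda}
\lambda(\nu,I)-\lambda(\nu,0)=O(r^2),\qquad
\lambda(\nu,0)-\lambda(\nu_0,0)=O(\ep).
\end{equation}
Put $\Theta(\nu,I)=\nu\ta(\lambda(\nu,I),I)$. Since $\alpha_r'=o(1)$, we get
\begin{align}
\Theta(\nu_0+l,0)&=\Theta(\nu_0,0)+l\alpha+o(1),\label{Theta1}\\
\Theta(\nu,I)&=\Theta(\nu,0)+
\begin{cases}O(\nu r^2),&m<6,\\ \nu r^2(BI+o(1)),&m\ge6.\end{cases}
\label{Theta2}
\end{align}
Here $\nu r^2$ is comparable to $r^{3-m/2}$. In each of the two cases below we
first choose $l$. We then pass to a subsequence on which
$z_r(\lambda(\nu,0))/r$ has a limit $z_\infty$. Finally we choose a bounded
sequence $I_*$ and put $\lambda_*=\lambda(\nu,I_*)$. Then (i) holds, and (iii)
follows from \eqref{lambda}.

First, let $m<6$. We may assume that $\Theta(\nu_0,0)$ has a limit $\Theta^0$
in $\T^d$. For each $j$, the number $\sin(\Theta_j^0+l\alpha_j)$ vanishes for
at most one $l\in\{0,\dots,d\}$, by condition (b). So we can choose $l$ such
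that $\Theta^\infty=\Theta^0+l\alpha$ satisfies $\sin\Theta_j^\infty\ne0$ for
all $j$. By \eqref{Theta1} and \eqref{Theta2}, $\Theta(\nu,I)\to\Theta^\infty$
in $\T^d$ for every $I$. Choose $y^0,y^1\in\R^d$ with
$x_\infty'+\Gamma y^\ell\in\Omega_\ell$, and put
\[
w_j^0=y_j^0+i\,\frac{y_j^0\cos\Theta_j^\infty-y_j^1}{\sin\Theta_j^\infty},
\qquad
w_j^1=y_j^1+i\,\frac{y_j^0-y_j^1\cos\Theta_j^\infty}{\sin\Theta_j^\infty}.
\]
Then $w^1=e^{i\Theta^\infty}w^0$. After a small change of $y^0$ and $y^1$, all
the imaginary parts are non-zero. We take $I_*=(|w_1^0|^2,\dots,|w_d^0|^2)$.

Next, let $m\ge6$. We take $l=0$, and note that $\nu r^2\ge c>0$. Choose
$y^\ell$ with $x_\infty'+\Gamma y^\ell\in\Omega_\ell$. On the orthant where
$I_j>\max\{(y_j^0)^2,(y_j^1)^2\}$ for all $j$, put
\[
w_j^\ell(I)=y_j^\ell+i\sqrt{I_j-(y_j^\ell)^2},\qquad
h_j(I)=\arg w_j^1(I)-\arg w_j^0(I)\in(-\pi,\pi).
\]
Fix a closed ball in this orthant whose radius exceeds
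$2\pi\sqrt d\,\|B^{-1}\|/c$, and let $I_c$ be its centre. Choose
$\mathbf n\in\Z^d$ with
$|\Theta(\nu,0)+\nu r^2BI_c-2\pi\mathbf n|\le\pi\sqrt d$. By \eqref{Theta2},
\[
\Theta(\nu,I)-h(I)-2\pi\mathbf n=\nu r^2B\big(I-I_c-N(I)\big),
\]
where $N$ is continuous and $|N|\le2\pi\sqrt d\,\|B^{-1}\|/c+o(1)$ on the ball.
By Brouwer's theorem, $I\mapsto I_c+N(I)$ has a fixed point $I_*$ in the ball.
Then $e^{i\Theta(\nu,I_*)}w^0(I_*)=w^1(I_*)$. Passing to a subsequence on which
$I_*$ converges, we obtain (ii) and (iv).
\end{proof}

From now on $r$ runs through this sequence. We put
\[
\omega_0=\frac{2\pi}{\tta(\lambda_*,I_*)},\qquad
\omega_j=\frac{\ta_j(\lambda_*,I_*)}{\tta(\lambda_*,I_*)}\quad(1\le j\le d).
\]
By Lemma \ref{connect},
\begin{equation}\label{phases}
e^{it\omega_0/\ep}=1,\qquad e^{it\omega_j/\ep}\to w_j^1/w_j^0 .
\end{equation}
The last lemma gives approximate action-angle variables for $q$. In its
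statement, $O_*$ and $o_*$ refer to the variables $(x,\eta)$.

\begin{lemma}\label{action}
There are $\rho>0$, open sets $\mathcal T_r\subset\{|x|+|\eta|\le C/r\}$, a
proper smooth map $J=(J_0,\dots,J_d)$ from $\mathcal T_r$ to the ball
$\{|J|<\rho\}$, and a smooth map
$(\theta_0,\theta'):\mathcal T_r\to\T\times\T^d$, with the following
properties.
\begin{enumerate}
\item[(i)] $J_0=rq-\lambda_*/r$, $J=O_*(1)$, $\nabla\theta'=O_*(1)$ and
$\nabla\theta_0=O_*(r)$.
\item[(ii)] There are $c_{jl}=O_*(r)$ and $c_l=o_*(1)$ such that, for
$0\le j\le d$,
\begin{align}
\{q,J_j\}&=O_*(\ep^2),\label{pb1}\\
\{q,\theta_j\}&=\omega_j+\textstyle\sum_lc_{jl}J_l+O_*(\ep^2),\label{pb2}\\
\{q,\theta_0\}&=\omega_0+r\big(\mu\omega J_0+\textstyle\sum_lc_lJ_l
+O_*(\ep^2)\big).\label{pb3}
\end{align}
\item[(iii)] For $\ell=0,1$ there are an open ball $G_\ell\subset\Omega_\ell$
with centre $x^\ell$ and real functions $S_\ell$ such that
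$J(x,\nabla S_\ell(x))=0$. They are defined on any given compact subset of
$\R\times G_\ell$ when $r$ is small. In $C^\infty(\R\times G_\ell)$, the
functions $\nabla S_\ell-r^{-1}\sqrt{2\lambda_*}\,e_1$ converge, and
\[
r^{-1}\theta_0(x,\nabla S_\ell)\to\omega x_1,\qquad
\theta'(x,\nabla S_\ell)\to\vartheta^\ell(x'),
\]
where $\vartheta^\ell(x^\ell)=\arg w^\ell$ and $\theta_0$ is represented by a
number near $0$.
\item[(iv)] There is a neighbourhood $\mathcal N$ of $(0,\arg w^1)$ in
$\R^n\times\T^d$ with the following property. For each $L>0$ and all small $r$,
the set
\[
\{|e^{i\theta_0}-1|<Lr,\ (J,\theta')\in\mathcal N\}
\]
projects into a fixed compact subset of $\R\times G_1$. On this set,
$\eta-\nabla S_1(x)=\sum_jh_jJ_j$ with vectors $h_j=O_*(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\rho>0$ with $3\rho<\min_j|w_j^0|^2$. Let $P(\lambda,w)$ be the point of
the section with the coordinates of Lemma \ref{normal}. We put
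\begin{equation}\label{chart}
(x,\eta)=r^{-1}\varphi^r_{s-\sigma(\lambda,w)}(P(\lambda,w))
\end{equation}
for $|s|<2\tau/3$, $|\lambda-\lambda_*|<2\rho r$ and $|I-I_*|<2\rho$. By
\eqref{class} and Lemma \ref{normal}, this map has bounded derivatives of every
positive order in $(s/r,\lambda/r,w)$. Its differential in these variables has
a bounded inverse, because the flow is transversal to the section. Hence the
two meanings of $O_*$ agree. In these coordinates $\{q,\cdot\}=\partial_s$.

Consider the functions
\begin{equation}\label{local}
\begin{aligned}
J_0&=(\lambda-\lambda_*)/r, & \theta_0&=2\pi s/\tta(\lambda,I),\\
J_j&=I_j-I_{*,j}, & \theta_j&=\arg w_j+s\,\ta_j(\lambda,I)/\tta(\lambda,I)
\quad(j\ge1).
\end{aligned}
\end{equation}
Since $\tau$ is the minimal period, the map \eqref{chart} fails to be injective
only where the two ends of the $s$-interval overlap. By \eqref{nf2}, the second
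set of coordinates of a point $(s,\lambda,w)$ with $s$ near $\tau/2$ is
\[
\big(s-\tta(\lambda,I)+O_*(r\ep^2),\ \lambda,\ w^+\big).
\]
The two values of $J_0$ there agree. By \eqref{nf1} and Lemma \ref{normal}, the
two values of $J_j$ differ by $O_*(\ep^2)$. Modulo $2\pi$, those of $\theta_j$
differ by $O_*(\ep^2)$ and those of $\theta_0$ by $O_*(r\ep^2)$. We interpolate
between the two values with a fixed smooth function of $s$ which passes from
$0$ to $1$ in $|s-\tau/2|\le\tau/12$. This gives single-valued functions, and
we let $\mathcal T_r=\{|J|<\rho\}$. Then $J$ is proper, and (i) and \eqref{pb1}
hold.

We also obtain
\[
\{q,\theta_0\}=2\pi/\tta+O_*(r\ep^2),\qquad
\{q,\theta_j\}=\ta_j/\tta+O_*(\ep^2)\quad(j\ge1),
\]
where $\ta$ and $\tta$ are evaluated at
$(\lambda_*+rJ_0,\,I_*+(J_1,\dots,J_d))$. By Lemma \ref{normal},
\[
\nabla_J(\ta_j/\tta)=O_*(r),\qquad
r^{-1}\nabla_J(2\pi/\tta)=(\mu\omega,0,\dots,0)+o_*(1).
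\]
Taylor's formula at $J=0$ now gives \eqref{pb2} and \eqref{pb3}.

Finally, $|e^{i\theta_0}-1|<Lr$ implies $s=O(r)$. For such $s$ the formulas
\eqref{local} are unchanged, and the force $\nabla V_r$ is $O(r^{m-1})$. On the
section we have $\Xi_1=(2\lambda-|\Xi'|^2-2V_r)^{1/2}$ and $z=O(r)$. Therefore,
for bounded $s/r$,
\begin{gather*}
x_1=s/r+o_*(1),\qquad \eta_1=r^{-1}\sqrt{2\lambda_*}+J_0+o_*(1),\\
(x',\eta')=z_\infty+L_0w+o_*(1),\\
r^{-1}\theta_0=\omega s/r+o_*(1),\qquad \theta'=\arg w+o_*(1).
\end{gather*}
In the limit, $x'=x'_\infty+\Gamma\Re w$ and $J_j=|w_j|^2-|w_j^0|^2$. So the
limit of the map $(s/r,J_0,w)\mapsto(x,J)$ is a diffeomorphism on the region
where each $\Im w_j$ has the sign of $\Im w_j^\ell$. If $G_\ell$ is small, we
can therefore write $\eta=\eta_\ell(x,J)$ on this sheet, for small $J$, for $x$
in a compact subset of $\R\times G_\ell$, and for small $r$. The functions
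$\eta_\ell-r^{-1}\sqrt{2\lambda_*}\,e_1$ converge in $C^\infty$.

Near $s=0$, the set $\{J=0\}$ is the flow-out of a Lagrangian torus of the
$z$-space at the energy $\lambda_*$. Hence it is Lagrangian, and
$\eta_\ell(x,0)=\nabla S_\ell(x)$ for some $S_\ell$. This proves (iii).
Taylor's formula for $\eta_1(x,J)$ at $J=0$ proves (iv).
\end{proof}

\section{Proof of Theorem \ref{main}}
Since $E(-t,x,y)=\overline{E(t,x,y)}$, it suffices to treat $t>0$. Suppose, for
a contradiction, that
\begin{equation}\label{L1}
E(t,\cdot,\cdot)\in L^1\big((Y_1\times\Omega_1)\times(Y_0\times\Omega_0)\big)
\end{equation}
for some non-empty open intervals $Y_\ell$ and non-empty open sets
$\Omega_\ell\subset\R^d$. We apply Lemmas \ref{connect} and \ref{action} to
these $t$, $\Omega_0$ and $\Omega_1$.

By a \emph{cutoff} we mean a real function in $C_0^\infty(\{|J|<\rho\})$ which
equals $1$ near $0$. We fix a cutoff $\chi_0$. For a function $a$ on
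$\mathcal T_r$ we write $\widehat a=\Op(\chi_0(J)a)$, with the symbol extended
by zero. We put
\[
\zeta_j=e^{i\theta_j},\qquad Q=\frac{\zeta_0-1}{i\omega r},\qquad
U(s)=e^{-is\ep H}.
\]
Then $U(t/\ep)=e^{-itH}$, $Q=O_*(1/r)$ and $\nabla Q=O_*(1)$.

We call a bounded family $\psi$ in $L^2$ \emph{concentrated} if
\[
\psi=\Op(\chi(J))\psi+O(\ep^\infty)\ \text{ for every cutoff }\chi,\qquad
\widehat J_j\psi=O(\ep)\ \text{ for all }j.
\]
For such $\psi$, \eqref{product} gives $\Op(a)\psi=O(\ep^\infty)$ whenever
$a=O_*(r^{-N})$ vanishes on $\{|J|<\rho'\}$ for some fixed $\rho'>0$. So, when
\eqref{product} or \eqref{commutator} is applied to $\psi$, we may drop the
terms in which $\chi_0$ is differentiated, and we may replace $\chi_0^2$ by
$\chi_0$. In particular,
\begin{equation}\label{ideal}
\widehat{cJ_j}\,\psi=\widehat c\,\widehat J_j\psi+O(\delta\ep)=O(\delta\ep)
\quad\text{if }c=O_*(\delta),
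\end{equation}
and the left side is $o(\ep)$ if $c=o_*(1)$.

For $g\in C_0^\infty(\R\times G_\ell)$ we consider the wave packet
$W_\ell g=e^{iS_\ell/\ep}g$. It is concentrated, by \eqref{WKB} and Lemma
\ref{action} (iii). On the graph of $\nabla S_\ell$ we have
$\nabla_\eta J_0=r\nabla S_\ell\to e_1$, and $Q=O_*(1)$ near the part of this
graph over $\supp g$. Hence \eqref{WKB} also gives
\begin{equation}\label{packet}
\begin{aligned}
\ep^{-1}\widehat J_0W_\ell g&=W_\ell(Dg)+o(1),&
\widehat\zeta_0W_\ell g&=W_\ell g+o(1),\\
\widehat QW_\ell g&=W_\ell(x_1g)+o(1),&
\widehat Q^*W_\ell g&=W_\ell(x_1g)+o(1),\\
\widehat\zeta_jW_\ell g&=W_\ell(e^{i\vartheta_j^\ell}g)+o(1)&&(j\ge1).
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 1. Transport of the actions and the angles.}
Let $\psi$ be concentrated, and put $\psi_s=U(s)\psi$. All estimates in Steps 1
and 2 are uniform in $0\le s\le t/\ep$. If $F=\Op(a)$ with $a\in C_0^\infty$,
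and $c\in\R$, then differentiating $e^{-ics}U(-s)FU(s)\psi$ gives
\begin{equation}\label{duhamel}
\begin{split}
F\psi_s={}&e^{ics}U(s)F\psi\\
&+\int_0^se^{ic(s-s')}U(s-s')\big(i\ep[H,F]-icF\big)\psi_{s'}\,ds'.
\end{split}
\end{equation}

We first show that $\psi_s$ is concentrated. For a cutoff $\chi$, put
\[
\delta(\chi)=\sup_s\|\psi_s-\Op(\chi(J))\psi_s\|.
\]
By \eqref{commutator} and \eqref{pb1},
$i\ep[H,\Op(\chi(J))]=\ep^2\Op(b)+O(\ep^M)$, where $b=O_*(1)$ is supported in
$\{J\in\supp\nabla\chi\}$. Let $\tilde\chi$ be a cutoff supported in the
interior of $\{\chi=1\}$. Then $\Op(b)\Op(\tilde\chi(J))=O(\ep^\infty)$, and
\eqref{duhamel} with $c=0$ yields
\[
\delta(\chi)\le C\ep\,\delta(\tilde\chi)+C\ep^{M-1}.
\]
Iterating with smaller and smaller cutoffs, we get
$\delta(\chi)=O(\ep^\infty)$. Also $i\ep[H,\widehat J_j]=O(\ep^2)$, so that
$\widehat J_j\psi_s=O(\ep)$. Thus $\psi_s$ is concentrated.

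Since $\{q,J_0\}=0$, it follows from \eqref{commutator} and \eqref{third} that
$i\ep[H,\widehat J_0]\psi_s=o(\ep^2)$. By \eqref{commutator}, \eqref{pb2} and
\eqref{ideal},
\[
\big(i\ep[H,\widehat\zeta_j]-i\omega_j\widehat\zeta_j\big)\psi_s
=O(r\ep+\ep^2)=o(\ep).
\]
Therefore \eqref{duhamel} gives
\begin{align}
\widehat J_0\psi_s&=U(s)\widehat J_0\psi+o(\ep),\label{J0}\\
\widehat\zeta_j\psi_s&=e^{is\omega_j}U(s)\widehat\zeta_j\psi+o(1)
\qquad(0\le j\le d).\label{zeta}
\end{align}

\medskip
\noindent\emph{Step 2. Spreading in the direction of motion.}
Now let $\psi=W_0g$ with $g\in C_0^\infty(\R\times G_0)$. We improve
\eqref{zeta} for $j=0$ by a factor $r$. Since $\nabla\zeta_0=O_*(r)$, we have
$\widehat{\zeta_0J_0}\psi_s=\widehat\zeta_0\widehat J_0\psi_s+O(r\ep)$. For the
same reason, the terms with $|\beta|\ge3$ in the expansion \eqref{commutator}
of $i\ep[H,\widehat\zeta_0]\psi_s$ are $O(r\ep^2)$. So \eqref{pb3} and
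\eqref{ideal} give
\[
r^{-1}\big(i\ep[H,\widehat\zeta_0]-i\omega_0\widehat\zeta_0\big)\psi_s
=i\mu\omega\,\widehat\zeta_0\widehat J_0\psi_s+o(\ep).
\]
We use \eqref{J0} and \eqref{packet}, and then apply \eqref{zeta} to the
concentrated family $W_0(Dg)$. This shows that
\[
\widehat\zeta_0\widehat J_0\psi_s=\ep\,e^{is\omega_0}U(s)W_0(Dg)+o(\ep).
\]
We insert this into \eqref{duhamel} with $s=t/\ep$ and recall \eqref{phases}.
The result is
\[
r^{-1}\widehat\zeta_0e^{-itH}\psi
=e^{-itH}\big(r^{-1}\widehat\zeta_0\psi+i\mu\omega t\,W_0(Dg)\big)+o(1).
\]
We subtract $r^{-1}e^{-itH}\psi$ and divide by $i\omega$. Together with
\eqref{packet} and \eqref{J0}, this gives
\begin{align}
\widehat Qe^{-itH}W_0g&=e^{-itH}W_0\big((x_1+\mu tD)g\big)+o(1),\label{XQ}\\
\ep^{-1}\widehat J_0e^{-itH}W_0g&=e^{-itH}W_0(Dg)+o(1).\label{XP}
\end{align}

\medskip
\noindent\emph{Step 3. The limit of the propagator vanishes.}
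We have $|(e^{-itH}W_0g,W_1f)|\le\|f\|\|g\|$. Passing to a subsequence, we may
therefore assume that
\[
\Lambda(f,g)=\lim_{r\to0}(e^{-itH}W_0g,W_1f)
\]
exists for all $f\in C_0^\infty(\R\times G_1)$ and
$g\in C_0^\infty(\R\times G_0)$. Let $\mathcal K(x,y)$ be the distribution with
$\Lambda(f,g)=\langle\mathcal K,\bar f\otimes g\rangle$. We pair \eqref{XQ} and
\eqref{XP} with $W_1f$ and use \eqref{packet}. This gives
\[
\Lambda(x_1f,g)=\Lambda(f,(x_1+\mu tD)g),\qquad\Lambda(Df,g)=\Lambda(f,Dg),
\]
that is,
\[
(x_1-y_1)\mathcal K=i\mu t\,\partial_{y_1}\mathcal K,\qquad
(\partial_{x_1}+\partial_{y_1})\mathcal K=0 .
\]
Since $\mu t\ne0$, it follows that
\begin{equation}\label{kernel}
\mathcal K(x,y)=\exp\Big(\frac{i(x_1-y_1)^2}{2\mu t}\Big)\mathcal K_0(x',y')
\end{equation}
for some distribution $\mathcal K_0$ on $G_1\times G_0$.

If $\supp f\subset Y_1\times G_1$ and $\supp g\subset Y_0\times G_0$, then by
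\eqref{L1}
\[
(e^{-itH}W_0g,W_1f)=\iint E(t,x,y)\overline{f(x)}g(y)
e^{i(S_0(y)-S_1(x))/\ep}\,dx\,dy\to0 .
\]
To see the convergence, approximate $E\bar fg$ in $L^1$ by a test function and
integrate by parts in $x_1$. Here we use that $\partial_{x_1}S_1\to\infty$ and
that $\partial_{x_1}^2S_1$ is bounded. Thus $\mathcal K$ vanishes for
$(x_1,y_1)\in Y_1\times Y_0$. By \eqref{kernel}, $\mathcal K_0=0$, and hence
$\Lambda=0$.

\medskip
\noindent\emph{Step 4. The limit of the propagator does not vanish.}
Let $g\in C_0^\infty(\R\times G_0)$ with $\|g\|=1$, and put $u=e^{-itH}W_0g$.
This family is concentrated by Step 1. Put
$\zeta_j^\ell=w_j^\ell/|w_j^\ell|$. From \eqref{zeta}, \eqref{packet},
\eqref{phases} and \eqref{XQ} we get
\begin{equation}\label{tight}
\begin{aligned}
\|(\widehat\zeta_j-\zeta_j^1)u\|&\to\|(e^{i\vartheta_j^0}-\zeta_j^0)g\|
\qquad(j\ge1),\\
\|\widehat Qu\|&\to\|(x_1+\mu tD)g\| .
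\end{aligned}
\end{equation}

Choose a cutoff $\chi$ supported in $\{\chi_0=1\}$ and a real function
$\chi_1\in C^\infty(\T^d)$ equal to $1$ near $\arg w^1$, such that
$\supp\chi\times\supp\chi_1\subset\mathcal N$. Choose also a real function
$\chi_2\in C_0^\infty(\C)$ equal to $1$ near $0$. For $L\ge1$ put
\[
a=\chi(J)\chi_1(\theta')\chi_2(Q/L).
\]
We can write $1-\chi_1(\theta')=\sum_{j\ge1}b_j(\theta')(\zeta_j-\zeta_j^1)$
and $1-\chi_2(v)=b_0(v)v$, where the $b_j$ are smooth and bounded together with
all their derivatives. Then
\[
1-\chi_1(\theta')\chi_2(Q/L)=\sum_{j\ge1}b_j(\theta')(\zeta_j-\zeta_j^1)
+L^{-1}\chi_1(\theta')b_0(Q/L)\,Q .
\]
Since $\nabla Q=O_*(1)$, it follows from \eqref{product} that
\[
\|u-\Op(a)u\|\le C\sum_{j\ge1}\|(\widehat\zeta_j-\zeta_j^1)u\|
+CL^{-1}\|\widehat Qu\|+o(1),
\]
with $C$ independent of $g$ and $L$. Recall that
$e^{i\vartheta_j^0(x^0)}=\zeta_j^0$. We first fix $g$ with support close to the
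line $\R\times\{x^0\}$, and then fix a large $L$. By \eqref{tight} we can do
this so that, for all small $r$,
\begin{equation}\label{mass}
\|\Op(a)u\|\ge\tfrac12 .
\end{equation}

By Lemma \ref{action} (iv), there is a real function
$\chi_3\in C_0^\infty(\R\times G_1)$ which equals $1$ within a fixed distance
of the projection of $\supp a$. Put
\[
f_r=\chi_3e^{-iS_1/\ep}\Op(a)u .
\]
Then $\|f_r\|\ge\frac12-o(1)$ by \eqref{mass}. Let
$\eta_*=r^{-1}\sqrt{2\lambda_*}\,e_1$. The functions $(\eta-\eta_*)a$ and
$\chi_3(\nabla S_1-\eta_*)$ are $O_*(1)$, and
\[
(-i\ep\nabla-\eta_*)\Op(a)
=\Op\big((\eta-\eta_*)a-\tfrac{i\ep}2\nabla_xa\big).
\]
Using \eqref{product}, Lemma \ref{action} (iv) and \eqref{ideal}, we obtain
\begin{align*}
\ep\|\nabla f_r\|
&\le\|\Op\big((\eta-\nabla S_1)a\big)u\|+O(\ep)\\
&\le\sum_j\|\Op(ah_jJ_j)u\|+O(\ep)=O(\ep).
\end{align*}
So the functions $f_r$ are bounded in $H^1$ and have a common compact support.
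By Rellich's theorem, a subsequence converges in $L^2$ to some $f_\infty\ne0$.

Choose $f\in C_0^\infty(\R\times G_1)$ with $(f_\infty,f)\ne0$. By Lemma
\ref{action} (iii), $a(x,\nabla S_1(x))$ converges to the smooth function
$a_\infty(x)=\chi_1(\vartheta^1(x'))\chi_2(x_1/L)$. Hence \eqref{WKB} gives
\[
0\ne(f_\infty,f)=\lim_{r\to0}\big(u,\Op(a)W_1(\chi_3f)\big)
=\Lambda(a_\infty\chi_3f,g).
\]
This contradicts Step 3, and the first assertion is proved.

Finally, suppose that $E$ is an integrable function on the product of an open
interval and a non-empty open set $\Omega\subset\R^{2n}$. We apply Fubini's
theorem and test against a countable dense subset of $C_0^\infty(\Omega)$. It
follows that $E(t,\cdot,\cdot)\in L^1(\Omega)$ for almost all $t$ in the
interval, which we have just excluded.
\hfill$\square$

\section{Proof of Theorem \ref{generic}}
We prove openness first. We then obtain conditions (a) and (b), and finally
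condition (c), by small perturbations.

Suppose that $V_0\in\mathcal H_m$ has an admissible orbit, normalized as in
Section 3. The return map at the energy $\frac12$ depends continuously on $V_0$
in the $C^k$ topology (Remark \ref{continuity}). So for a nearby potential in
$\mathcal H_m$, the return map $\Phi$ has a unique fixed point $z$ near $0$.
Since $R\Phi R=\Phi^{-1}$, the point $Rz$ is also fixed. Hence $Rz=z$, which
means that the new periodic orbit meets $\{X=0\}$. Conditions (b) and (c) are
open conditions on the first and the third-order Taylor polynomials of the
symplectic map $\Phi$, respectively, and $k\ge5$ when $m\ge6$. This proves
openness.

Now let $V_0\in\mathcal C_m$. All the perturbations below are polynomials when
$m$ is an even integer, so the two density statements are proved together.
Adding a small multiple of $|x|^m$, we may assume that the Hessian of $V_0$ is
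positive definite away from $0$. This property survives small perturbations.
Multiplying $V_0$ by a positive constant only rescales time. So, after a
rotation, we may assume that the maximum of $V_0$ on the unit sphere is
$V_0(e_1)=1/m$. Then $\nabla V_0(e_1)=e_1$. After a rotation in $x'$, the
Hessian at $e_1$ is
\[
\operatorname{diag}(m-1,\kappa_1,\dots,\kappa_d).
\]
The second derivatives of $V_0$ along the coordinate great circles through
$e_1$ are $\kappa_j-1$. Therefore $0<\kappa_j\le1$.

The $x_1$-axis carries the periodic orbit $X(s)=u(s)e_1$, where
\[
u''+|u|^{m-2}u=0,\qquad u(0)=0,\quad u'(0)=1 .
\]
This orbit satisfies (a). Let $\tau$ be its period and put $s_1=\tau/4$. Then
$u>0$ on $(0,s_1]$, $u'>0$ on $[0,s_1)$, and $u'(s_1)=0$. The linearized
Poincar\'e map is the direct sum of the time-$\tau$ maps of the equations
\begin{equation}\label{hill}
y''+\kappa|u(s)|^{m-2}y=0,\qquad\kappa=\kappa_1,\dots,\kappa_d .
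\end{equation}

We claim that \eqref{hill} is elliptic for $0<\kappa<1$. For integer $m$ this
is known from the work of Yoshida \cite{Yoshida}; the following proof works for
all $m>2$. Let $y_1$ and $y_2$ be the solutions with initial data $(1,0)$ and
$(0,1)$. The coefficient in \eqref{hill} has the period $2s_1$ and is symmetric
about $s_1$. Hence half the trace of the time-$2s_1$ map is
\[
\Delta(\kappa)=(y_1y_2'+y_1'y_2)(s_1)=2y_1(s_1)y_2'(s_1)-1
=1+2y_1'(s_1)y_2(s_1).
\]
The functions $u$ and $u'$ solve \eqref{hill} with $\kappa=1$ and $\kappa=m-1$,
respectively. Thus
\begin{align*}
(y_2'u-y_2u')'&=(1-\kappa)|u|^{m-2}y_2u,\\
(y_1'u'-y_1u'')'&=(m-1-\kappa)|u|^{m-2}y_1u',
\end{align*}
and both Wronskians vanish at $s=0$. Let $0<\kappa<1$. By the first identity,
$y_2/u$ increases, so $y_2>0$ on $(0,s_1]$ and $y_2'(s_1)>0$. If $y_1$ had a
first zero in $(0,s_1]$, the second identity would give $y_1'u'>0$ there, which
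is impossible. So $y_1>0$ on $[0,s_1]$, and then $y_1'(s_1)<0$ by \eqref{hill}.
Therefore $-1<\Delta(\kappa)<1$, as claimed.

The eigenvalues of the time-$\tau$ map are $e^{\pm i\alpha(\kappa)}$ with
$\alpha(\kappa)=2\arccos\Delta(\kappa)$. The function $\Delta$ is entire, with
$\Delta(0)=1$ and $\Delta(1)=-1$. So $\alpha(\kappa)$ is real analytic and not
constant on $(0,1)$. It follows that (b) holds for a dense set of
$(\kappa_1,\dots,\kappa_d)$ in $(0,1)^d$. Subtracting
\[
\frac12\sum_{j=1}^d\delta_jx_{j+1}^2|x|^{m-2}
\]
from $V_0$ preserves the orbit and replaces $\kappa_j$ by $\kappa_j-\delta_j$.
Thus we obtain (b) with arbitrarily small $\delta_j>0$. This finishes the proof
for $m<6$.

Finally, let $m\ge6$. We add $\delta\sum_jx_{j+1}^4|x|^{m-4}$ to $V_0$. This
changes neither the orbit nor the equations \eqref{hill}. These equations have
distinct multipliers, so the coordinate $w_j$ of \eqref{L0} parametrizes the
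solutions $y(s;w_j)$ of the $j$-th one. The added force is
$-4\delta|x_1|^{m-4}(0,x_2^3,\dots,x_n^3)+O(|x'|^4)$. By variation of
constants, the return map $\Phi(w)$ becomes
\[
\Phi\big(w+\delta\,\mathcal X(w)\big)+o(|w|^3),
\]
where $\mathcal X$ is the Hamilton vector field of the quartic form
\[
\sum_{j=1}^d\int_0^\tau|u(s)|^{m-4}y(s;w_j)^4\,ds .
\]
The average of this form over the rotations of $w_1,\dots,w_d$ is
$\sum_jc_jI_j^2$ with $c_j>0$. The quadratic terms of the return map are
unchanged. Hence the cubic terms of its normal form change by $\delta$ times
the Hamilton vector field of this average, followed by the linear part. The
twist matrix therefore becomes $B+\delta B_1$, with $B_1$ diagonal and
invertible. Since $\det(B+\delta B_1)$ is a non-zero polynomial in $\delta$,
condition (c) holds for all small $\delta\ne0$.
\hfill$\square$

\begin{remark}\label{examples}
(1) Let $V_0=x_1^4+x_2^4+c\,x_1^2x_2^2$. The coordinate axes have $\kappa=c/2$,
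and the diagonals have $\kappa=(6-c)/(2+c)$. One of these numbers lies in
$(0,1)$ when $0<c<6$ and $c\ne2$. Since $\Delta$ is entire and not constant,
(b) fails for only finitely many $\kappa\in(0,1)$. This justifies the example
in the Introduction.

(2) Let $V_0\in\mathcal H_m$ be arbitrary, normalized so that its maximum on
the unit sphere is $V_0(e_1)=1/m$. The proof above provides
$\widetilde V_0\in\mathcal H_m$ with $\widetilde V_0(e_1)=1/m$ for which the
$x_1$-axis carries an admissible orbit. The two functions agree to first order
on this axis. Replacing $V_0$ by $\widetilde V_0$ near the axis, by an even
cutoff in a double cone of aperture $\delta$, changes $V_0$ by $O(\delta)$ in
$C^1(\mathbb S^{n-1})$. So the potentials with an admissible orbit are
$C^1$-dense in $\mathcal H_m$.
\end{remark}

\appendix
\section{}
Here we prove Lemma \ref{flow}. Put $e(j)=\max\{j-k,0\}$. The function
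$j\mapsto e(j+1)$ is superadditive on the non-negative integers. Hence, for
$j_1,\dots,j_l\ge1$ with sum $j$,
\begin{equation}\label{super}
e(l)+\sum_ie(j_i)\le e(j),\qquad e(l+1)+\sum_ie(j_i)\le e(j+1).
\end{equation}

\begin{lemma}\label{algebra}
The class of families of smooth maps with
$|\partial^\beta f|\le C_\beta r^{-e(|\beta|)}$ for all $\beta$ is closed under
composition. It also contains the bounded implicit functions defined by such
families, provided that the relevant Jacobian matrix has a uniformly bounded
inverse.
\end{lemma}

\begin{proof}
A derivative of order $j$ of $f\circ g$ is a sum of terms
\[
(D^lf)(g)[\partial^{\beta_1}g,\dots,\partial^{\beta_l}g],\qquad
|\beta_i|\ge1,\quad\textstyle\sum|\beta_i|=j.
\]
So the first assertion follows from \eqref{super}. For an implicit function, we
differentiate its equation $j$ times, solve for the derivative of order $j$,
and use the same estimate and induction on $j$.
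\end{proof}

\noindent{\bf Proof of Lemma \ref{flow}.}
By \eqref{assumption}, on bounded sets we have
\begin{equation}\label{Vr}
|\partial^\beta V_r(X)|\le C_\beta(r+|X|)^{m-|\beta|},\qquad
|V_r-V_0|+|\nabla V_r-\nabla V_0|\le Cr .
\end{equation}
Also $V_r\to V_0$ in $C^\infty$ away from the origin. Since $k<m$, it follows
that $V_r\to V_0$ locally in $C^k$. The Hamilton vector fields $F_r$ of $p_r$
are uniformly Lipschitz on bounded sets, so Gronwall's inequality gives
$\varphi^r-\varphi^0=O(r)$.

In a bounded time interval, $\gamma$ passes over the origin finitely often,
each time with non-zero velocity. Near each passage, some coordinate of $X(s)$
has a derivative bounded away from zero, and the same is true for nearby
trajectories. So the set $\{s:|X(s)|\le\delta\}$ has measure $O(\delta)$. Since
$-1<m-k-1\le0$, we obtain
\begin{equation}\label{integrable}
\int_{\{|X(s)|\le\delta\}}(r+|X(s)|)^{m-k-1}\,ds\le C\delta^{m-k},
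\end{equation}
uniformly in $r$ and in the trajectory. Moreover, by \eqref{Vr},
\begin{equation}\label{Fr}
|D^lF_r|\le C_l\,r^{-e(l)}(r+|X|)^{m-k-1},\qquad
|D^lF_r|\le C_l\,r^{-e(l+1)} .
\end{equation}

A derivative $Z$ of order $j\ge1$ of $\varphi_s^r$ with respect to the initial
point solves
\begin{equation}\label{variational}
\frac{dZ}{ds}=DF_r(\varphi_s^r)Z+\sum_{2\le l\le j}\sum
(D^lF_r)(\varphi_s^r)[\partial^{\beta_1}\varphi_s^r,\dots,
\partial^{\beta_l}\varphi_s^r],
\end{equation}
where the inner sum is finite, $|\beta_i|\ge1$ and $\sum|\beta_i|=j$. We argue
by induction on $j$. By the first inequalities in \eqref{Fr} and \eqref{super},
and by \eqref{integrable}, the inhomogeneous term is $O(r^{-e(j)})$ in
$L^1(ds)$. Gronwall's inequality gives $Z=O(r^{-e(j)})$.

For $l\le k$, the coefficients $(D^lF_r)(\varphi_s^r)$ converge uniformly where
$|X(s)|\ge\delta$. By \eqref{integrable} they converge in $L^1(ds)$, uniformly
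in the initial point. By induction, $Z$ converges uniformly when $j\le k$.

A derivative of order $j+1$ which contains $\partial_s$ is a derivative of
order $j$ of $F_r\circ\varphi^r$. By induction and the second inequalities in
\eqref{Fr} and \eqref{super}, it is $O(r^{-e(j+1)})$. It converges uniformly
when $j+1\le k$, because $F_r\to F_0$ in $C^{k-1}$. This proves the assertions
on $\varphi^r$.

Finally, the section is parametrized by
$\Xi_1=(2\lambda-|\Xi'|^2-2V_r(0,X'))^{1/2}$. The return time solves
$X_1(T_r)=0$, where $dX_1/ds$ is close to $1$. So the assertions on $T_r$ and
$\Phi_r$ follow from the implicit function theorem and Lemma \ref{algebra}.
\hfill$\square$

\begin{remark}\label{continuity}
Letting $r\to0$, we see that the derivatives of $\varphi^0$ of order at most
$k$ solve \eqref{variational} in integrated form. The convergence argument
above uses only \eqref{integrable} and \eqref{Fr} for the orders at which no
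negative power of $r$ occurs. So it applies equally to a convergent sequence of
potentials in $\mathcal H_m$. Hence $\Phi_0$ depends continuously on
$V_0\in\mathcal H_m$ in the $C^k$ topology.
\end{remark}

\end{document}
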